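\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\bar{\mathfrak{g}}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\nhat}{\hat{\mathfrak{n}}}
\newcommand{\bor}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\idl}{\mathcal{I}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[]{The principal nilpotent filtration for affine Lie algebras and $t$-string functions}
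\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kernels of the powers of the principal nilpotent filter each weight space of an integrable highest weight module over an affine Lie algebra. Braverman and Finkelberg conjectured that, at dominant weights, the Poincar\'e polynomial of this filtration is Lusztig's $t$-analog of weight multiplicity. Slofstra disproved this and showed that the $t$-analog belongs to a different filtration, leaving the original Poincar\'e polynomial undetermined. We compute it for every affine Lie algebra, every positive level and every weight. Along a string of dominant weights, its generating function is the $t$-string function multiplied by an explicit infinite product which depends only on the Lie algebra. As a consequence, we find exactly when the conjectured equality holds.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
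Fix an affine Kac-Moody algebra $\g$, twisted or untwisted, with simple roots $\alpha_0, \dots, \alpha_l$, Chevalley generators $e_i, f_i$, null root $\delta$, Weyl vector $\rho$ and Weyl group $W$. Let $\nn$ be the subalgebra generated by the $e_i$, and let $L(\Lambda)$ be an integrable irreducible highest weight module of positive level. The {\em principal nilpotent} $e = e_0 + \dots + e_l$ defines an increasing filtration of each weight space:
$$F_p\, L(\Lambda)_\mu := \{ v \in L(\Lambda)_\mu : e^{p+1} v = 0\}.$$
We are concerned with its Poincar\'e polynomial
$$P^\Lambda_\mu(t) := \sum_{p \geq 0} \dim \left(F_p\, L(\Lambda)_\mu / F_{p-1}\, L(\Lambda)_\mu\right) t^p.$$

The polynomial to compare it with is Lusztig's $t$-analog of weight multiplicity \cite{lusztig, vis}:
$$m^\Lambda_\mu(t) := \sum_{w \in W} \sgn(w)\, K\big(w(\Lambda+\rho) - \mu - \rho,\, t\big),$$
where $K(\beta,t)$ is the coefficient of $\ex^{-\beta}$ in $\prod_{\alpha > 0} (1 - t\,\ex^{-\alpha})^{-\mult \alpha}$.
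For a finite dimensional simple Lie algebra, the same definitions give $P^\Lambda_\mu = m^\Lambda_\mu$ whenever $\mu$ is dominant. This was proved by Brylinski \cite{bryl} under a hypothesis that was removed by Broer \cite{broer}. Joseph, Letzter and Zelikson \cite{jlz} later determined $P^\Lambda_\mu$ at the non-dominant weights.

In their work on the double affine Grassmannian, Braverman and Finkelberg \cite{bf} introduced the filtration $F$ for the duals of the untwisted affine algebras, and conjectured that the equality at dominant weights persists. Slofstra \cite{slofstra} found two counterexamples for $A_1^{(1)}$. He also showed that the $t$-analog is recovered if $e$ is replaced by the whole positive part of the principal Heisenberg subalgebra:

\begin{theorem} {\rm (Slofstra)} \label{slthm}
Let $\mathfrak{s}$ be the centralizer of $e$ in $\nn$, and let $\mu$ be a dominant weight of $L(\Lambda)$. Then $m^\Lambda_\mu(t)$ is the Poincar\'e polynomial of the filtration of $L(\Lambda)_\mu$ by the subspaces
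$\{v : x^{p+1} v = 0 \text{ for all } x \in \mathfrak{s}\}$.
\end{theorem}

For the basic representation, this Heisenberg filtration has since been related to $W$-algebras by Govindarajan, Sharma and Viswanath \cite{gsv1, gsv2}. The question of what $P^\Lambda_\mu$ actually is has remained open. We know of no formula for it in the literature, even for the basic representation of $A_1^{(1)}$.

We answer this question for all $\g$, $\Lambda$ and $\mu$. The discrepancy between $P^\Lambda_\mu$ and $m^\Lambda_\mu$ turns out to be a single infinite product $\Xi(t,q)$, which does not depend on the module or on the weight.

\subsection{}\label{secdeg}
The product $\Xi$ is built from degrees of invariants. Let $\g$ be of type $X_N^{(r)}$ in the notation of \cite{kac}. Write $\delta = \sum a_i \alpha_i$, and let $h = \sum a_i$ be the Coxeter number of $\g$. Let $\gb$ be the simple Lie algebra of type $X_N$, and $\theta$ a diagram automorphism of $\gb$ of order $r$. Choose homogeneous generators $I_1, \dots, I_N$ of the ring of invariant polynomials on $\gb$ such that
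$$I_j \circ \theta = \exp(2\pi\sqrt{-1}\, k_j/r)\, I_j$$
for some integers $k_j$, and put $d_j := \deg I_j$. For $k \geq 1$, we let $D_k$ be the multiset of those $d_j$ for which $k_j \equiv k \pmod r$.

If $\g$ is untwisted, every $D_k$ is the full list of degrees of $\gb$. In the twisted cases the multisets are as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\g & D_k \text{ for } r \mid k & D_k \text{ for } r \nmid k & h \\ \hline
A_{2l}^{(2)} & 2, 4, \dots, 2l & 3, 5, \dots, 2l+1 & 2l+1\\
A_{2l-1}^{(2)} & 2, 4, \dots, 2l & 3, 5, \dots, 2l-1 & 2l-1\\
D_{l+1}^{(2)} & 2, 4, \dots, 2l & l+1 & l+1\\
E_6^{(2)} & 2, 6, 8, 12 & 5, 9 & 9\\
D_4^{(3)} & 2, 6 & 4 & 4
\end{array}
$$
In every type, $h$ belongs to $D_1$. We set
\begin{equation}\label{xidef}
\Xi(t,q) := \frac{1 - t^{h-1} q}{1 - t^{h} q}\; \prod_{k \geq 1}\, \prod_{d \in D_k} \frac{1 - t^{d} q^k}{1 - t^{d-1} q^k}.
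\end{equation}
The first fraction cancels one factor of the double product, namely the one with $k=1$ and $d=h$.

\subsection{}
Every weight of $L(\Lambda)$ is $W$-conjugate to a dominant weight. Every dominant weight can be written uniquely as $\lambda - n\delta$, where $n \geq 0$ and $\lambda$ is a dominant weight which is {\em maximal}, meaning that $L(\Lambda)_{\lambda + \delta} = 0$. The {\em $t$-string function} \cite{vis} attached to such a $\lambda$ is
$$a^\Lambda_\lambda(t,q) := \sum_{n \geq 0} m^\Lambda_{\lambda - n\delta}(t)\, q^n.$$
Our main theorem therefore gives $P^\Lambda_\mu$ at all weights. We write $\hgt$ for the height of an element of the root lattice.

\begin{theorem}\label{mainthm}
Let $\g$ be of any affine type, and let $\Lambda$ be dominant integral of positive level.
\begin{enumerate}
\item If $\lambda$ is a maximal dominant weight of $L(\Lambda)$, then
$$\sum_{n \geq 0} P^\Lambda_{\lambda - n\delta}(t)\, q^n = \Xi(t,q)\; a^\Lambda_\lambda(t,q).$$
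\item If $\mu$ is a dominant weight of $L(\Lambda)$ and $w \in W$, then
$$P^\Lambda_{w\mu}(t) = t^{\hgt(\mu - w\mu)}\, P^\Lambda_\mu(t).$$
\end{enumerate}
\end{theorem}

Part (2) has the same form as the finite dimensional result of \cite{jlz}. Sections \ref{sectwo}, \ref{secthree} and \ref{secfour} are devoted to the proof.

\subsection{}
We give two consequences. The first determines the range in which the equality conjectured in \cite{bf} is true.

\begin{corollary}\label{bfcor}
Put $\kappa = 2$ if $\g$ is of type $A_1^{(1)}$, $A_2^{(2)}$, $D_{l+1}^{(2)}$ or $D_4^{(3)}$, and $\kappa = 1$ otherwise. For a dominant weight $\mu$ of $L(\Lambda)$, we have $P^\Lambda_\mu = m^\Lambda_\mu$ if and only if $\mu + \kappa\delta$ is not a weight of $L(\Lambda)$.
\end{corollary}

\begin{proof}
Let $c_1 := |D_1| - 1$ and $c_k := |D_k|$ for $k \geq 2$. Then $\kappa$ is the least $k$ with $c_k \neq 0$. Write $\mu = \lambda - n\delta$ with $\lambda$ maximal. Since $\Xi \equiv 1$ modulo $q^\kappa$, equality holds for $n < \kappa$. On the other hand, $\Xi(1,q) = 1$, and differentiation of theorem \ref{mainthm}(1) gives
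$$\sum_{n \geq 0} \frac{d}{dt}\Big( m^\Lambda_{\lambda - n\delta} - P^\Lambda_{\lambda - n\delta} \Big)\Big|_{t=1}\, q^n = a^\Lambda_\lambda(1,q) \sum_{k \geq 1} \frac{c_k\, q^k}{1-q^k}.$$
All coefficients of $a^\Lambda_\lambda(1,q)$ are positive, so equality fails for $n \geq \kappa$.
\end{proof}

Next, suppose that $\g$ is simply laced or twisted. By \cite{vis, sv}, the $t$-string function of the basic representation $L(\Lambda_0)$ is $\prod_{k \geq 1} \prod_{d \in D_k} (1 - t^d q^k)^{-1}$. Multiplying by $\Xi$, we obtain:

\begin{corollary}
If $\g$ is simply laced or twisted, then
$$\sum_{n \geq 0} P^{\Lambda_0}_{\Lambda_0 - n\delta}(t)\, q^n = \frac{1 - t^{h-1} q}{1 - t^{h} q}\; \prod_{k \geq 1}\, \prod_{d \in D_k} \frac{1}{1 - t^{d-1} q^k}.$$
\end{corollary}

Theorem \ref{mainthm} can be checked against the counterexamples in \cite[\S 2.1]{slofstra}. For $A_1^{(1)}$ we have $\Xi = 1 + (t - t^2)q^2 + \cdots$, so that
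$$P^\Lambda_{\lambda - 2\delta} = m^\Lambda_{\lambda - 2\delta} + (t-t^2)\, m^\Lambda_\lambda.$$
For $\Lambda = \lambda = \Lambda_0$, this turns $t^2 + t^4$ into $t + t^4$. For $\Lambda = 3\Lambda_0$ and $\lambda = \Lambda - \alpha_0$, where $m^\Lambda_\lambda = t$, it turns $t + t^2 + 2t^3 + t^5$ into $t + 2t^2 + t^3 + t^5$. These are the values found by Slofstra.

\subsection{}
Following \cite{bryl, fgt, slofstra}, we view weight vectors as equivariant polynomial maps on $\nn$, and we use the cohomology vanishing theorem behind theorem \ref{slthm}. The Heisenberg filtration measures the total degree of such a map. The filtration $F$ measures only its degree along lines whose direction is conjugate to $e$. The two agree in finite type, where the Borel orbit of $e$ is dense in $\nn$. In affine type this orbit has infinite codimension. We show that its closure is a complete intersection, cut out by coefficients of the $I_j$, and that each defining equation loses exactly one degree along those lines. These equations account for the factors of $\Xi$.

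For this we need the coefficients of the $I_j$ to form a regular sequence on $\nn$ (lemma \ref{regular}). Statements of this kind are due to Eisenbud and Frenkel \cite{ef} for current algebras, and to Bouthier, Kazhdan and Varshavsky \cite{bkv} for untwisted Iwahori subalgebras. We give a direct proof which includes the twisted types. It adapts Ginzburg's argument \cite{ginzburg} for the isotropy of the global nilpotent cone; the idea of deducing local flatness from the global Hitchin map is attributed to Drinfeld in \cite{ef}. The proof depends on the loop realization of $\g$, and gives no formula in indefinite type.

\section{Preliminary Lemmas}\label{sectwo}

\subsection{}
From now on we write $V = L(\Lambda)$. Let $\hh$ be the Cartan subalgebra of $\g$, let $\bor = \hh \oplus \nn$, and let $Q_+$ be the monoid spanned by the simple roots. Grade $\nn = \bigoplus_{n \geq 1} \nn_n$ by height, and put $\nhat := \prod_{n \geq 1} \nn_n$. The pro-unipotent group $U := \exp \nhat$ acts on $\hh \oplus \nhat$ and on $V$.

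We call $\xi \in \hh$ {\em regular} if no root vanishes on it; in particular $\delta(\xi) \neq 0$. The set of regular elements is $W$-stable. It contains any element $\rho^\vee$ such that $\alpha_i(\rho^\vee) = 1$ for all $i$.

Let $\xi$ be regular and let $y = \sum y_n \in \nhat$. The height $n$ component of $\Ad(\exp y)\,\xi$ is $[y_n, \xi]$ plus a polynomial in $y_1, \dots, y_{n-1}$. Solving for the $y_n$ in turn, we see that for each $x \in \nhat$ there is a unique $g_\xi(x) \in U$ with
\begin{equation}\label{gdef}
\Ad(g_\xi(x))\, \xi = \xi + x.
\end{equation}
The components of $\log g_\xi(x)$ are polynomial in $x$, and $g_\xi$ commutes with the action of the maximal torus. In particular, for $v \in V$, the vector $g_\xi(se)\, v$ is a polynomial in the scalar $s$.

\begin{definition}
For regular $\xi$, let
$$F^\xi_p\, V_\mu := \{ v \in V_\mu : \deg_s\, g_\xi(se)\, v \leq p \},$$
and let $P^\xi_\mu(t)$ be the Poincar\'e polynomial of this filtration.
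\end{definition}

Since $[\rho^\vee, e] = e$, we have $g_{\rho^\vee}(se) = \exp(-se)$. Hence $F^{\rho^\vee} = F$ and $P^{\rho^\vee}_\mu = P^\Lambda_\mu$.

\subsection{}
The reason for allowing other values of $\xi$ is that the Weyl group then acts on the family of filtrations. The following rank one computation is a form of the one behind the Weyl group symmetry studied in \cite{gr} for finite type.

\begin{lemma}\label{reflect}
For all regular $\xi$, all weights $\mu$ and all $w \in W$, we have
$$P^{w\xi}_{w\mu}(t) = t^{\hgt(\mu - w\mu)}\, P^\xi_\mu(t).$$
\end{lemma}

\begin{proof}
It is enough to treat the reflection $w$ in a simple root $\alpha_i$. Let $c := \alpha_i(\xi)$, so that $\xi' := w\xi = \xi - c\,\alpha_i^\vee$. For $s \neq 0$, put $z := s/c$ and $b := \exp(z^{-1} f_i)$. A calculation in $\mathfrak{sl}_2$ gives $\Ad(b)(\xi + s e_i) = \xi' + s e_i$. Since $f_i$ commutes with the other $e_j$, we also have $\Ad(b)(\xi + se) = \xi' + se$.

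Let $U_i \subset U$ be the subgroup corresponding to the positive roots other than $\alpha_i$. It is normalized by $b$. Comparing coefficients of $e_i$ in \eqref{gdef}, we can write $g_\xi(se) = g_1 \exp(-z e_i)$ with $g_1 \in U_i$, and then $\Ad(g_1)(\xi + se_i) = \xi + se$. Therefore $b g_1 b^{-1} \in U_i$ carries $\xi' + se_i$ to $\xi' + se$. Also, $\exp(z e_i)$ carries $\xi'$ to $\xi' + se_i$. By uniqueness in \eqref{gdef},
$$g_{\xi'}(se) = b g_1 b^{-1} \exp(z e_i) = b\; g_\xi(se)\; n_i(z),$$
where $n_i(z) := \exp(z e_i) \exp(-z^{-1} f_i) \exp(z e_i) = z^{\alpha_i^\vee}\, n_i(1)$.

The operator $n_i(1)$ is a bijection $V_{w\mu} \to V_\mu$. If it sends $v'$ to $v$, we obtain
$$g_{\xi'}(se)\, v' = (s/c)^{\mu(\alpha_i^\vee)}\, \exp(c s^{-1} f_i)\, g_\xi(se)\, v.$$
The operator $\exp(c s^{-1} f_i)$ does not change the top term of a $V$-valued Laurent polynomial in $s$. So the two degrees differ by $\mu(\alpha_i^\vee) = \hgt(\mu - w\mu)$.
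\end{proof}

\subsection{}
Let $\nn^*$ be the graded dual of $\nn$. The symmetric algebra $A := S(\nn^*)$ is the ring of polynomial functions on $\nhat$, and we write $A_i$ for its part of degree $i$. The group $U$ acts on $\nhat$ in two ways. One is the {\em linear} action $\Ad$. The other is the {\em affine} action
$$g * x := \Ad(g)(\xi + x) - \xi,$$
which depends on a regular element $\xi$, and satisfies $g_\xi(g*x) = g\, g_\xi(x)$. There are two corresponding $\bor$-module structures on $A$:
\begin{equation}\label{actions}
(y \cdot f)(x) = -df_x([y,x]) \quad \text{and} \quad (y * f)(x) = -df_x([y,x]) - df_x([y,\xi]).
\end{equation}
They agree on $\hh$, and their difference lowers the degree by one. Unless we say otherwise, $A$ carries the linear action.

\begin{definition}
For $f \in A$, let $\deg^\xi f := \max_{g \in U}\, \deg_s f(g * (se))$. Let $\Psi^\xi_p$ be the span of all weight vectors $f \in A$ with $\deg^\xi f \leq p$.
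\end{definition}

The set of all $f$ with $\deg^\xi f \leq p$ is a subspace. It is stable under the affine action of $U$, hence under that of $\nn$. Root vectors take weight vectors to weight vectors, so $\Psi^\xi_p$ is a $\bor$-module under the affine action. We always regard it in this way.

\begin{lemma}\label{invariants}
For every $\mu$, the space of $\nn$-invariants of weight $\mu$ in $V \otimes \Psi^\xi_p$ is isomorphic to $F^\xi_p\, V_\mu$.
\end{lemma}

\begin{proof}
An element of $V \otimes A$ is a polynomial map $f \colon \nhat \to V$. It is invariant for the affine action exactly when $f(g*x) = g f(x)$ for all $g \in U$, that is, when $f(x) = g_\xi(x)\, v$ with $v = f(0)$. Such an $f$ has weight $\mu$ exactly when $v \in V_\mu$. In that case the coordinates of $f$ in a weight basis of $V$ are weight vectors in $A$. They all lie in $\Psi^\xi_p$ if and only if $f(g * (se)) = g\, g_\xi(se)\, v$ has degree at most $p$ in $s$ for all $g$. This says that $v \in F^\xi_p\, V_\mu$.
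\end{proof}

\subsection{}
In this subsection, a {\em module} is an $\hh$-semisimple $\bor$-module $M$ with finite dimensional weight spaces and with weights in $-Q_+$. We write $H^i_\mu(M)$ for the cohomology of the Chevalley-Eilenberg complex $(\bigwedge^\bullet \nn^* \otimes V \otimes M)_\mu$. This complex is finite dimensional. It is zero unless $\Lambda - \mu \in Q_+$, and it vanishes in degrees above $\hgt(\Lambda - \mu)$. The space $H^0_\mu(M)$ consists of the $\nn$-invariants of weight $\mu$ in $V \otimes M$.

The Euler characteristic $\chi_\mu(M)$ of the complex is the coefficient of $\ex^\mu$ in
$\ch V \cdot \ch M \cdot \prod_{\alpha>0} (1 - \ex^{-\alpha})^{\mult \alpha}$. By the Weyl-Kac formula,
\begin{equation}\label{euler}
\sum_{i \geq 0} \chi_\mu(A_i)\, t^i = m^\Lambda_\mu(t).
\end{equation}

\begin{definition}
A module $M$ is {\em acyclic} if $H^i_\mu(M) = 0$ for all $i > 0$ and all dominant integral $\mu$.
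\end{definition}

\begin{lemma}\label{vanishing}
The module $A$ is acyclic.
\end{lemma}

\begin{proof}
Slofstra's vanishing theorem \cite[Theorem 2.3]{slofstra} states that, for $\g$ of any affine type and $\mu$ a dominant weight of $V$, the continuous relative cohomology $H^i(\hh \oplus \nhat,\, \hh;\, V \otimes A \otimes \CC_{-\mu})$ is zero for $i>0$. This group is $H^i_\mu(A)$. (There $\Lambda$ is taken to be real-valued, which can be arranged by adding a multiple of $\delta$.) If $\mu$ is dominant integral but is not a weight of $V$, then $\Lambda - \mu \notin Q_+$ because the level is positive \cite[Proposition 12.5]{kac}. In that case the complex is zero.
\end{proof}

\begin{lemma}\label{closure}
\begin{enumerate}
\item Direct sums and summands of acyclic modules are acyclic. If $M$ is acyclic, so is $M \otimes \CC_{-k\delta}$ for every integer $k \geq 0$.
\item If $M$ is the union of submodules $0 = M_{-1} \subset M_0 \subset M_1 \subset \cdots$ with acyclic successive quotients, then $M$ is acyclic.
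\item If $\cdots \to M_1 \to M_0 \to M \to 0$ is exact and all $M_n$ are acyclic, then $M$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $H^i_\mu(M \otimes \CC_{-k\delta}) = H^i_{\mu + k\delta}(M)$ and that $\mu + k\delta$ is dominant. Part (2) follows from the long exact sequence, since the complex of $M$ equals that of $M_n$ for large $n$. For (3), let $Z_n \subset M_n$ be the image of $M_{n+1}$. Then $H^i_\mu(M) \cong H^{i+n+1}_\mu(Z_n)$ for $i>0$, and this is zero once $n \geq \hgt(\Lambda - \mu)$.
\end{proof}

\section{The invariant polynomials}\label{secthree}

Here we find the equations of the Borel orbit of $e$, and prove that they form a regular sequence.

\subsection{}
We use the principal realization of $\g$ \cite[\S\S 8.5--8.7, 14.2]{kac}. Put $\zeta := \exp(2\pi\sqrt{-1}/rh)$. There is an automorphism $\sigma$ of $\gb$ of order $rh$, with $\zeta^n$-eigenspace $\gb_n$, such that
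$$\nhat = \prod_{n \geq 1} \gb_n u^n = \{ x(u) \in u\,\gb[[u]] : x(\zeta u) = \sigma x(u) \},$$
with height equal to the degree in $u$. From now on, $x_n \in \gb_n$ denotes the coefficient of $u^n$ in $x$. The automorphism $\sigma$ is the product of an inner automorphism and a diagram automorphism of order $r$. We take the latter to be $\theta$; the multisets $D_k$ do not depend on this choice.

The subalgebra $\gb_0$ consists of semisimple elements, and $\ker \delta \subset \hh$ acts on $\nhat$ through it. The element $\rho^\vee$ acts as $u\, d/du$. So for each $\xi \in \hh$ there is $\bar\xi \in \gb_0$ with
\begin{equation}\label{haction}
[\xi, x] = \frac{\delta(\xi)}{h}\, u\, \frac{dx}{du} + [\bar\xi, x] \qquad (x \in \nhat).
\end{equation}
Finally, $e = Eu$ where $E \in \gb_1$ is regular semisimple. Its centralizer $\cc$ is a $\sigma$-stable Cartan subalgebra of $\gb$. With $\cc_n := \cc \cap \gb_n$, we have
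\begin{equation}\label{split}
[\cc, \gb] = [E, \gb] \quad \text{and} \quad \gb_n = \cc_n \oplus [E, \gb_{n-1}].
\end{equation}

Let $J$ be the set of pairs $(j,k)$ with $1 \leq j \leq N$, $k \geq 1$ and $k \equiv k_j \pmod r$. Since $I_j \circ \sigma = \zeta^{h k_j} I_j$, we can define $I_{j,k} \in A$ for $(j,k) \in J$ by
$$I_j(x(u)) = \sum_{k} I_{j,k}(x)\, u^{hk}.$$
The polynomial $I_{j,k}$ is homogeneous of degree $d_j$ and invariant under $\Ad(U)$. By \eqref{haction}, it has weight $-k\delta$.

\subsection{}
We test these polynomials on rational functions of $u$. Fix $n \geq 1$ and non-zero numbers $z_1, \dots, z_n$ whose $rh$-th powers are distinct. For $y = (y_1, \dots, y_n) \in \gb^n$, put
$$x_y(u) := \sum_{\nu=1}^n \sum_{b=0}^{rh-1} \frac{u}{\zeta^b z_\nu - u}\; \sigma^b(y_\nu).$$
Then $x_y(0) = 0$ and $x_y(\zeta u) = \sigma x_y(u)$, so the Taylor series of $x_y$ lies in $\nhat$. Also, $x_y$ is regular at $\infty$, and $x_y(\infty) \in \gb_0$. We say that $x_y$ is nilpotent if all its values are nilpotent.

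\begin{lemma}\label{borels}
There are Borel subalgebras $\bor_1, \dots, \bor_n$ of $\gb$ with the following property: if $y_\nu \in [\bor_\nu, \bor_\nu]$ for all $\nu$ and $x_y$ is nilpotent, then $y = 0$.
\end{lemma}

\begin{proof}
Let $G$ be the adjoint group of $\gb$, let $\mathcal{B}$ be its flag variety, and let $(\cdot|\cdot)$ be the Killing form. Suppose that the lemma is false. Then the variety of tuples $(\bor_1, \dots, \bor_n, y)$ with $y_\nu \in [\bor_\nu, \bor_\nu]$, $y \neq 0$ and $x_y$ nilpotent maps onto $\mathcal{B}^n$. So it contains a smooth irreducible locally closed subvariety $Y$ for which $Y \to \mathcal{B}^n$ is a submersion. We may replace $Y$ by any non-empty open subset.

Each nilpotent element of $\gb$ lies in the nilradical $\pp^\perp$ of its Jacobson-Morozov parabolic subalgebra $\pp$. This subalgebra depends only on the element, so its formation commutes with all automorphisms of $\gb$ \cite[\S 3.8]{cm}. There are finitely many nilpotent orbits, so $x_y(u)$ lies in a single orbit on a dense open subset of $Y \times \PP^1$. Taking Jacobson-Morozov subalgebras gives a rational map from $Y \times \PP^1$ to a partial flag variety $\mathcal{P}$. Its locus of indeterminacy has codimension at least two, and hence does not dominate $Y$. After shrinking $Y$, we have a morphism $(\eta, u) \mapsto \pp(\eta, u)$. By continuity,
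$$\pp(\eta, \zeta u) = \sigma \pp(\eta, u), \qquad x_y(u) \in \pp(\eta, u)^\perp, \qquad y_\nu \in \pp(\eta, z_\nu)^\perp,$$
where $y$ is the last entry of $\eta$, and the second relation holds away from the poles. Since $G$ has finitely many orbits on $\mathcal{P} \times \mathcal{B}$, we can shrink $Y$ again so that, for each $\nu$, the pairs $(\pp(\eta, z_\nu), \bor_\nu)$ all lie in one orbit.

Now fix $\eta \in Y$ and a tangent vector at $\eta$. Differentiation along it gives elements $\dot\bor_\nu \in \gb/\bor_\nu$, and elements $\dot\pp(u) \in \gb/\pp(\eta,u)$ which depend regularly on $u \in \PP^1$. Consider the rational form
$$\omega := \big(x_y(u) \,|\, \dot\pp(u)\big)\, \frac{du}{u}.$$
It is regular at $0$, because $x_y(0) = 0$. The element $x_y(\infty) \in \gb_0$ is both nilpotent and semisimple, hence zero, so $\omega$ is also regular at $\infty$. By $\sigma$-equivariance, its residue at $\zeta^b z_\nu$ is $-(y_\nu | \dot\pp(z_\nu))$ for every $b$. The residue theorem gives
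$$\sum_\nu (y_\nu \,|\, \dot\pp(z_\nu)) = 0.$$
The pair $(\pp(\eta, z_\nu), \bor_\nu)$ moves inside a $G$-orbit. So $\dot\pp(z_\nu)$ and $\dot\bor_\nu$ are represented by one and the same element of $\gb$, and we obtain $\sum_\nu (y_\nu | \dot\bor_\nu) = 0$. As $Y \to \mathcal{B}^n$ is a submersion, the $\dot\bor_\nu$ can be prescribed arbitrarily. Therefore $y = 0$, a contradiction.
\end{proof}

\begin{lemma}\label{regular}
Any finite set of the $I_{j,k}$, taken in any order, is a regular sequence in $A$.
\end{lemma}

\begin{proof}
Choose the $\bor_\nu$ as in lemma \ref{borels}, and let $S := \bigoplus_\nu [\bor_\nu, \bor_\nu]$. Then $\dim S = n \sum_j (d_j - 1)$. This is also the cardinality of
$$J_n := \{ (j,k) \in J : k \leq rn(d_j - 1) \}.$$
Let $y \in S$. Each $y_\nu$ is nilpotent, so the rational function $I_j(x_y(u))$ has a pole of order at most $d_j - 1$ at each of the $rhn$ points $\zeta^b z_\nu$. It has no other poles on $\PP^1$. Suppose that $I_{j,k}(x_y) = 0$ for all $(j,k) \in J_n$. Then $I_j(x_y(u))$ vanishes at $u=0$ to order greater than $rhn(d_j-1)$, and so vanishes identically. As this holds for all $j$, the function $x_y$ is nilpotent, and $y=0$.

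The polynomials indexed by $J_n$ are functions on a finite dimensional quotient of $\nhat$. We have shown that $S$ embeds linearly in this quotient and meets their common zero set only at the origin. That zero set is a cone, so it has codimension at least $\dim S = |J_n|$. Homogeneous polynomials of positive degree with this property form a regular sequence in any order, and they remain so after adjoining the other variables of $A$. Since $d_j \geq 2$, every finite subset of $J$ lies in some $J_n$.
\end{proof}

\subsection{}
By \S\ref{secdeg}, there is a pair $(j_0, 1) \in J$ with $d_{j_0} = h$. Put
$$J' := J \setminus \{(j_0,1)\}.$$
Let $\idl$ be the ideal of $A$ generated by the $I_{j,k}$ with $(j,k) \in J'$. Choose a complement $C = \bigoplus C_i$ to $\idl$ in $A$ which is graded by degree and by weight. For a finitely supported family $\bb = (b_{j,k})$ of non-negative integers indexed by $J'$, write $I^\bb := \prod I_{j,k}^{\,b_{j,k}}$. Let $\varepsilon_i \in A_1$ be the coordinate dual to $e_i$. We set $q := \ex^{-\delta}$, and write $\ch_t M := \sum_i t^i \ch M_i$ for a space $M$ graded by degree and weight.

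\begin{lemma}\label{structure}
\begin{enumerate}
\item The module $A/\idl$ is acyclic, and
\begin{equation}\label{chC}
\ch_t C = \ch_t A \cdot \prod_{(j,k) \in J'} (1 - t^{d_j} q^k).
\end{equation}
\item We have $A = \bigoplus_\bb C\, I^\bb$ and $\idl = \bigoplus_{\bb \neq 0} C\, I^\bb$.
\item No $\varepsilon_i$ is a zero divisor in $A/\idl$.
\item We have $hk > d_j$ for all $(j,k) \in J'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Koszul complex of the generators of $\idl$ is the union of the Koszul complexes of their finite subsets. By lemma \ref{regular}, it is a resolution of $A/\idl$. Its terms are direct sums of modules $A \otimes \CC_{-k\delta}$, and its maps are $\bor$-linear. This gives \eqref{chC}, and acyclicity follows from lemmas \ref{vanishing} and \ref{closure}.

Induction on the degree shows that the spaces $C\, I^\bb$ span $A$. By \eqref{chC}, their sum is direct. This proves (2).

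Suppose that $I_{j,k}$ has degree $d_j \geq hk$. It is non-zero by lemma \ref{regular}, and $k\delta$ has height $hk$. So $d_j = hk$, and $I_{j,k}$ is a non-zero scalar multiple of $(\prod_i \varepsilon_i^{a_i})^k$. This applies to $I_{j_0,1}$, which is not a zero divisor in $A/\idl$ by lemma \ref{regular}. Since all $a_i$ are positive, (3) follows. If it applied to a pair in $J'$, then a power of $I_{j_0,1}$ would lie in $\idl$, which is impossible. This proves (4).
\end{proof}

\subsection{}
Let $\varphi_j \in \gb^*$ be the differential of $I_j$ at $E$. For $(j,k) \in J'$, put
$$n(j,k) := hk - d_j + 1.$$
This is at least $2$ by lemma \ref{structure}(4). Expanding $I_j(sEu + x(u))$ in powers of $s$, we find for $(j,k) \in J'$ and $x \in \nhat$ that
\begin{equation}\label{expand}
I_{j,k}(se + x) = s^{d_j - 1}\, \varphi_j(x_{n(j,k)}) + \text{lower powers of } s.
\end{equation}

\begin{lemma}\label{differentials}
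Each $\varphi_j$ vanishes on $[E, \gb]$. For $n \geq 2$, the forms $\varphi_j$ coming from the pairs $(j,k) \in J'$ with $n(j,k) = n$ restrict to a basis of $\cc_n^*$.
\end{lemma}

\begin{proof}
The first assertion is the invariance of $I_j$. Since $E$ is regular, the $\varphi_j$ are linearly independent \cite{kostant}, so they restrict to a basis of $\cc^*$. Differentiating $I_j \circ \sigma = \zeta^{hk_j} I_j$ at $E$ gives $\varphi_j \circ \sigma = \zeta^{hk_j - d_j + 1} \varphi_j$. Hence a basis of $\cc_n^*$ is given by the $\varphi_j$ with $n \equiv hk_j - d_j + 1 \pmod{rh}$. This congruence holds if and only if $n = hk - d_j + 1$ for some $(j,k) \in J$. For $n \geq 2$, that pair is not $(j_0,1)$.
\end{proof}

\begin{lemma}\label{orbit}
A weight vector $f \in A$ which vanishes on $\Ad(U)\,e$ lies in $\idl$.
\end{lemma}

\begin{proof}
Let $X := \{x \in \nhat : x_1 = E\}$. For $x \in X$ we have $I_j(x(u)) = u^{d_j} I_j(E + x_2 u + x_3 u^2 + \cdots)$. So for $(j,k) \in J'$ and $n = n(j,k)$,
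\begin{equation}\label{triangular}
I_{j,k}(x) = \varphi_j(x_n) + (\text{a polynomial in } x_2, \dots, x_{n-1} \text{ without constant term}).
\end{equation}

Let $x \in X$ be a common zero of these polynomials. We claim that $x \in \Ad(U)\,e$. Suppose that $x \equiv e$ modulo $u^n$, where $n \geq 2$. By \eqref{triangular}, \eqref{split} and lemma \ref{differentials}, we have $x_n = [E,y]$ for some $y \in \gb_{n-1}$. Then $\Ad(\exp(y u^{n-1}))\, x$ is again a common zero, and is congruent to $e$ modulo $u^{n+1}$. The product of the successive conjugating elements converges in $U$, which proves the claim.

By \eqref{triangular} and lemma \ref{differentials}, the restrictions $I_{j,k}|_X$ with $(j,k) \in J'$ are part of a system of polynomial coordinates on $X$. We have just seen that $f|_X$ vanishes wherever these coordinates do. Hence $f|_X$ is a finite sum $\sum f_{j,k}\, I_{j,k}|_X$ with $f_{j,k} \in \CC[X]$.

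Let $A' := A[\varepsilon_0^{-1}, \dots, \varepsilon_l^{-1}]$. Restriction to $X$ sets every $\varepsilon_i$ equal to $1$. The simple roots are a basis of the root lattice, so for each $\beta$ in that lattice, restriction maps the $\beta$-weight space of $A'$ bijectively onto $\CC[X]$. Lifting each $f_{j,k}$ to the appropriate weight space, we obtain $f \in \idl A'$. By lemma \ref{structure}(3), $f \in \idl$.
\end{proof}

\section{The degree along the principal nilpotent}\label{secfour}

We now describe the modules $\Psi^\xi_p$. They are obtained from the filtration of $A$ by degree when each generator of $\idl$ is counted with its degree lowered by one.

\subsection{}
Put $\|\bb\| := \sum b_{j,k}\,(d_j - 1)$, and define
$$\Phi_p := \bigoplus_{i + \|\bb\| \leq p} C_i\, I^\bb.$$
This subspace of $A$ is graded by degree and by weight. The pairs $(d_j, k)$ with $(j,k) \in J'$ index the factors of \eqref{xidef} which remain after the cancellation. So lemma \ref{structure} gives
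\begin{equation}\label{chPhi}
\sum_{p \geq 0} t^p \ch(\Phi_p/\Phi_{p-1}) = \frac{\ch_t C}{\prod_{(j,k) \in J'} (1 - t^{d_j - 1} q^k)} = \Xi(t,q)\, \ch_t A.
\end{equation}

\begin{lemma}\label{phiacyclic}
For the linear action, $\Phi_p$ is an acyclic submodule of $A$.
\end{lemma}

\begin{proof}
If $\bb' \neq 0$, then $\|\bb'\| < \deg I^{\bb'}$. By lemma \ref{structure}(2), it follows that
$$(A_i \cap \idl)\, I^\bb \subset \Phi_{i + \|\bb\| - 1}.$$
Since $A_i = C_i \oplus (A_i \cap \idl)$, we have $\Phi_p = \sum_{i + \|\bb\| \leq p} A_i\, I^\bb$. This is a submodule, because the $I^\bb$ are $\nn$-invariant weight vectors. The same inclusion shows that multiplication induces an isomorphism of modules
$$\bigoplus_{i + \|\bb\| = p} (A/\idl)_i \otimes \CC I^\bb \;\cong\; \Phi_p/\Phi_{p-1}.$$
Each $\CC I^\bb$ is a module $\CC_{-k\delta}$. Now apply lemmas \ref{structure}(1) and \ref{closure}.
\end{proof}

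\subsection{}
The next lemma is where the non-vanishing of $\delta(\xi)$ is decisive.

\begin{lemma}\label{compare}
For every regular $\xi$, we have $\Psi^\xi_p = \Phi_p$ as subspaces of $A$.
\end{lemma}

\begin{proof}
Let $f \neq 0$ be a weight vector, and let $p$ be the least integer with $f \in \Phi_p$. We must show that $\deg^\xi f = p$.

For $g \in U$, put $\tau(g) := \xi - \Ad(g^{-1})\,\xi \in \nhat$, so that $g * (se) = \Ad(g)\,(se + \tau(g))$. If $\psi \in A_i$, then $\psi(g*(se))$ has degree at most $i$ in $s$, and the coefficient of $s^i$ is $\psi(\Ad(g)\,e)$. If $(j,k) \in J'$, then by invariance and \eqref{expand}, $I_{j,k}(g*(se))$ has degree at most $d_j - 1$ in $s$, and the coefficient of $s^{d_j-1}$ is
$$\gamma_{j,k}(g) := \varphi_j\big(\tau(g)_{n(j,k)}\big).$$
Write $f \equiv \sum_\bb \psi_\bb\, I^\bb$ modulo $\Phi_{p-1}$, where $\psi_\bb \in C_{p - \|\bb\|}$. The $\psi_\bb$ are weight vectors, and are not all zero. It follows that $f(g*(se))$ has degree at most $p$, and that the coefficient of $s^p$ is
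\begin{equation}\label{leading}
\sum_\bb \psi_\bb(\Ad(g)\,e) \prod_{(j,k) \in J'} \gamma_{j,k}(g)^{b_{j,k}}.
\end{equation}
It remains to prove that \eqref{leading} is non-zero for some $g$.

Let $y \in \prod_{n \geq 2} \cc_n u^n$, and replace $g$ by $g \exp y$. This does not change $\Ad(g)\,e$. On the other hand,
$$\tau(g \exp y) = \Ad(\exp(-y))\, \tau(g) + \tau(\exp y).$$
Modulo series with coefficients in $[\cc, \gb]$, the first term is congruent to $\tau(g)$. The second is congruent to $[y, \xi]$, and hence by \eqref{haction} to $-\frac{\delta(\xi)}{h}\, u\, \frac{dy}{du}$. The $\varphi_j$ vanish on $[\cc, \gb]$, so for $n = n(j,k)$ we obtain
$$\gamma_{j,k}(g \exp y) = \gamma_{j,k}(g) - \frac{n\, \delta(\xi)}{h}\; \varphi_j(y_n).$$
Since $\delta(\xi) \neq 0$, lemma \ref{differentials} shows that the $\gamma_{j,k}$ can be given arbitrary values while $\Ad(g)\,e$ is kept fixed. So if \eqref{leading} were zero for all $g$, then every $\psi_\bb$ would vanish on $\Ad(U)\,e$. By lemma \ref{orbit}, every $\psi_\bb$ would lie in $\idl \cap C = 0$, a contradiction.
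\end{proof}

\subsection{}
Let $\xi$ be regular, and filter $\Psi^\xi_p$ by polynomial degree. By lemma \ref{compare} and \eqref{actions}, the successive quotients are the spaces $\Phi_p \cap A_i$ with the linear action. These are direct summands of $\Phi_p$. Lemmas \ref{phiacyclic} and \ref{closure} therefore show that $\Psi^\xi_p$ is acyclic.

Let $\mu$ be a dominant weight of $V$. By lemma \ref{invariants},
$$\dim F^\xi_p\, V_\mu = \dim H^0_\mu(\Psi^\xi_p) = \chi_\mu(\Psi^\xi_p) = \chi_\mu(\Phi_p).$$
Write $\Xi(t,q) = \sum_{k \geq 0} \Xi_k(t)\, q^k$. Equations \eqref{chPhi} and \eqref{euler} now give
\begin{equation}\label{final}
P^\xi_\mu(t) = \sum_{k \geq 0} \Xi_k(t)\, m^\Lambda_{\mu + k\delta}(t).
\end{equation}

If $\lambda$ is a maximal dominant weight and $k > 0$, then $\Lambda - \lambda - k\delta \notin Q_+$ by \cite[Proposition 12.5]{kac}, so $m^\Lambda_{\lambda + k\delta} = 0$. Thus \eqref{final}, with $\xi = \rho^\vee$ and $\mu = \lambda - n\delta$, is part (1) of theorem \ref{mainthm}.

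The right side of \eqref{final} does not involve $\xi$. Applying lemma \ref{reflect} with $\xi = w^{-1}\rho^\vee$, we obtain
$$P^\Lambda_{w\mu}(t) = t^{\hgt(\mu - w\mu)}\, P^{\,\xi}_\mu(t) = t^{\hgt(\mu - w\mu)}\, P^\Lambda_\mu(t).$$
This is part (2), and theorem \ref{mainthm} is proved. \qed

\begin{thebibliography}{99}

\bibitem{bkv} A.~Bouthier, D.~Kazhdan and Y.~Varshavsky, {\em Perverse sheaves on infinite-dimensional stacks, and affine Springer theory}, Adv. Math. {\bf 408} (2022), 108572.

\bibitem{bf} A.~Braverman and M.~Finkelberg, {\em Pursuing the double affine Grassmannian I: transversal slices via instantons on $A_k$-singularities}, Duke Math. J. {\bf 152} (2010), 175--206.

\bibitem{broer} B.~Broer, {\em Line bundles on the cotangent bundle of the flag variety}, Invent. Math. {\bf 113} (1993), 1--20.

\bibitem{bryl} R.~K.~Brylinski, {\em Limits of weight spaces, Lusztig's $q$-analogs, and fiberings of adjoint orbits}, J. Amer. Math. Soc. {\bf 2} (1989), 517--533.

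\bibitem{cm} D.~H.~Collingwood and W.~M.~McGovern, {\em Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem{ef} D.~Eisenbud and E.~Frenkel, Appendix to M.~Musta\c{t}\u{a}, {\em Jet schemes of locally complete intersection canonical singularities}, Invent. Math. {\bf 145} (2001), 397--424.

\bibitem{fgt} S.~Fishel, I.~Grojnowski and C.~Teleman, {\em The strong Macdonald conjecture and Hodge theory on the loop Grassmannian}, Ann. of Math. {\bf 168} (2008), 175--220.

\bibitem{ginzburg} V.~Ginzburg, {\em The global nilpotent variety is Lagrangian}, Duke Math. J. {\bf 109} (2001), 511--519.

\bibitem{gr} V.~Ginzburg and S.~Riche, {\em Differential operators on $G/U$ and the affine Grassmannian}, J. Inst. Math. Jussieu {\bf 14} (2015), 493--575.

\bibitem{gsv1} S.~Govindarajan, S.~S.~Sharma and S.~Viswanath, {\em The Brylinski filtration for affine Kac-Moody algebras and representations of $W$-algebras}, arXiv:1912.13353.

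\bibitem{gsv2} S.~Govindarajan, S.~S.~Sharma and S.~Viswanath, {\em The affine Brylinski filtration and $W$-algebras}, arXiv:2508.10365.

\bibitem{jlz} A.~Joseph, G.~Letzter and S.~Zelikson, {\em On the Brylinski-Kostant filtration}, J. Amer. Math. Soc. {\bf 13} (2000), 945--970.

\bibitem{kac} V.~G.~Kac, {\em Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{kostant} B.~Kostant, {\em Lie group representations on polynomial rings}, Amer. J. Math. {\bf 85} (1963), 327--404.

\bibitem{lusztig} G.~Lusztig, {\em Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque {\bf 101--102} (1983), 208--229.

\bibitem{sv} S.~S.~Sharma and S.~Viswanath, {\em The $t$-analog of the basic string function for twisted affine Kac-Moody algebras}, arXiv:1202.0118.

\bibitem{slofstra} W.~Slofstra, {\em A Brylinski filtration for affine Kac-Moody algebras}, Adv. Math. {\bf 229} (2012), 968--983; arXiv:1012.2095.

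\bibitem{vis} S.~Viswanath, {\em Kostka-Foulkes polynomials for symmetrizable Kac-Moody algebras}, S\'em. Lothar. Combin. {\bf 58} (2008), Art. B58f.

\end{thebibliography}

\end{document}
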